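\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem*{ai}{Acknowledgements and AI Declaration}

\title{Three Great Circles and Maps from the Sphere to the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of Noel's theorem that the real orthogonality graph has circular chromatic number four. It uses the pigeonhole principle and an explicit odd cycle, which lies on three great circles and is found by solving one quadratic equation.
\end{abstract}

\section{Introduction}

Write $S^2$ for the set of unit vectors in $\mathbb{R}^3$. We identify the unit circle $S^1$ with $\mathbb{R}/2\pi\mathbb{Z}$ and write $d$ for its arc-length metric. The purpose of this note is to give a simple proof of the following theorem, which requires no regularity of $f$.

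\begin{thm}[Noel~\cite{Noel26}]
\label{th:spheres}
For every function $f:S^2\to S^1$ and every $\varepsilon>0$, some pair of orthogonal vectors $w,w'\in S^2$ satisfies $d(f(w),f(w'))\leq \pi/2+\varepsilon$.
\end{thm}

The theorem comes from a colouring problem. The \emph{orthogonality graph} $\mathcal{O}$ has the points of $S^2$ as its vertices and the orthogonal pairs as its edges. It has no proper $3$-colouring, by the theorem of Kochen and Specker~\cite{KochenSpecker67}. It does have a proper $4$-colouring, built from the four pairs of opposite octants; see Simmons~\cite{Simmons76} or Godsil and Zaks~\cite{GodsilZaks88}.\footnote{Colour each vector by a pair of opposite closed octants containing it. Two vectors in the same pair can be orthogonal only if their supports are disjoint, and then one of them is a coordinate vector $\pm e_j$. So it suffices to give $\pm e_1$, $\pm e_2$ and $\pm e_3$ three different colours, and to avoid the colour of $\pm e_j$ on each vector whose only zero coordinate is the $j$th. Such a vector has two colours available.}

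Circular colouring, which goes back to Vince~\cite{Vince88}, measures the gap between three and four colours more finely; see~\cite{Zhu01} for a survey. For real $r\geq1$, a \emph{circular $r$-colouring} of a graph $G$ is a function from $V(G)$ to $S^1$ that sends the ends of every edge to points at distance at least $2\pi/r$. The infimum of those $r$ for which one exists is the \emph{circular chromatic number} $\chi_c(G)$. In 2007, Ghebleh~\cite[Theorem~4.40 and Conjecture~4.41]{Ghebleh07} showed that $\chi_c(\mathcal{O})\geq 11/3$ and conjectured the following.

\begin{thm}[Noel~\cite{Noel26}]
\label{th:chi_c}
The graph $\mathcal{O}$ has circular chromatic number four.
\end{thm}

This follows at once from Theorem~\ref{th:spheres}. If $\mathcal{O}$ has a circular $r$-colouring, then $2\pi/r\leq\pi/2+\varepsilon$ for every $\varepsilon>0$, and so $r\geq4$. Conversely, spacing the colours of a proper $4$-colouring equally around $S^1$ gives a circular $4$-colouring.

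The only earlier proof of Theorem~\ref{th:spheres} that we know is the one in~\cite{Noel26}. It passes to finitely many colours, picks a colour class that is dense in a spherical cap, and finds an odd cycle among the neighbours of that class. The cycle is obtained by constructing a trigonometric model, computing a Jacobian determinant and applying the Implicit Function Theorem. This perturbation method is due to Cherkashin and Voronov~\cite{CherkashinVoronov24}. Their recent version of it~\cite[Section~2]{CherkashinVoronov26} handles the Jacobian more quickly, but still relies on density and the Implicit Function Theorem.

We keep Noel's way of using an odd cycle, and replace the way of finding one. The new ingredient is that three linearly independent vectors already have an odd cycle in their neighbourhood (Theorem~\ref{th:three}), and that this cycle can be written down. No density or perturbation argument is then needed. Section~\ref{sec:reduction} derives Theorem~\ref{th:spheres} from this fact, and Section~\ref{sec:cycle} constructs the cycle. Attaching odd cycles to subsets of a finite set so that none of them can be monochromatic is an old device, used by Descartes~\cite{Descartes54} and, for unit distance graphs, by Wormald~\cite{Wormald79}. Our cycle is built from von Neumann's alternating projections~\cite{vonNeumann50}, in the simple case of two planes.

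\section{A Reduction to Three Vectors}
\label{sec:reduction}

For $x\in S^2$, let $N(x)$ be the neighbourhood of $x$ in $\mathcal{O}$, which is the great circle orthogonal to $x$.

\begin{thm}
\label{th:three}
If $x,y,z\in S^2$ are linearly independent, then $\mathcal{O}$ has an odd cycle whose vertices all lie in $N(x)\cup N(y)\cup N(z)$.
\end{thm}

We postpone the proof to the next section and first deduce the main theorem. The last step below, which splits a half circle into two quarters, is taken from~\cite[Section~2]{Noel26}.

\begin{proof}[Proof of Theorem~\ref{th:spheres}]
Let $L\subseteq S^2$ be the circle of points with third coordinate $1/2$. A plane through the origin meets $L$ at most twice, so any three distinct points of $L$ are linearly independent. Cover $S^1$ by finitely many arcs of length at most $2\varepsilon$. By the pigeonhole principle, $f$ maps three distinct points $x,y,z\in L$ into the same arc. After rotating $S^1$, we may assume that $f(x)$, $f(y)$ and $f(z)$ are all within distance $\varepsilon$ of $0$. Let $C$ be an odd cycle given by Theorem~\ref{th:three}.

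Suppose that some vertex $w$ of $C$ satisfies $d(f(w),0)\leq\pi/2$. This vertex is orthogonal to some $w'\in\{x,y,z\}$, and $d(f(w),f(w'))\leq\pi/2+\varepsilon$, as required.

Otherwise, $f$ maps each vertex of $C$ into one of the arcs $(\pi/2,\pi]$ and $(\pi,3\pi/2)$. As $C$ is odd, two consecutive vertices $w$ and $w'$ are mapped into the same arc. They are orthogonal, and $d(f(w),f(w'))\leq\pi/2$.
\end{proof}

\section{Neighbourhoods of Linearly Independent Triples}
\label{sec:cycle}

The idea is to walk back and forth between $N(x)$ and $N(y)$, visiting two vertices on each circle in turn. We choose the starting point so that the two ends of the walk have a common neighbour in $N(z)$. This condition is a quadratic equation, which has a real root once the walk is long enough.

\begin{proof}[Proof of Theorem~\ref{th:three}]
Let $p$ be a unit vector orthogonal to $x$ and $y$, and let $u$ and $v$ be the images of $x$ and $y$ under a quarter turn about $p$. Then $u,p$ is an orthonormal basis of the plane $x^\perp$, and $v,p$ is an orthonormal basis of $y^\perp$. Put $c:=\langle u,v\rangle$. The unit vectors $u$ and $v$ span the same plane as $x$ and $y$, so $|c|<1$ and
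\[z=\alpha u+\beta v+\gamma p\qquad\text{for some }\alpha,\beta,\gamma\in\mathbb{R}\text{ with }\gamma\neq0.\]
Fix an odd positive integer $n$ so large that $\gamma^2+4\alpha\beta c^n>0$. The quadratic equation
\begin{equation}
\label{eq:quadratic}
\lambda^2-\alpha\beta c^n=\gamma\lambda
\end{equation}
then has two distinct real roots. Let $\lambda$ be a non-zero one.

For $0\leq i\leq n$, let $u_i:=u$ if $i$ is even and $u_i:=v$ if $i$ is odd. With the convention $c^0=1$, define
\[a_i:=\lambda u_i-\alpha c^i p\qquad\text{and}\qquad b_i:=\alpha c^i u_i+\lambda p.\]
Each of these vectors lies in $x^\perp$ or $y^\perp$, and is non-zero because $\lambda\neq0$. For $1\leq i\leq n$, we have
\[\langle b_{i-1},a_i\rangle=\alpha c^{i-1}\lambda\langle u,v\rangle-\lambda\alpha c^i=0
\qquad\text{and}\qquad
\langle a_i,b_i\rangle=\lambda\alpha c^i-\alpha c^i\lambda=0.\]
Let $w$ be a unit vector orthogonal to $b_0$ and $a_n$. Since $n$ is odd, \eqref{eq:quadratic} gives
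\[\lambda b_0+\beta a_n=\lambda\alpha u+\lambda\beta v+(\lambda^2-\alpha\beta c^n)p=\lambda z,\]
and so $w\in N(z)$. After scaling to unit length, the vectors
\[w,\ b_0,\ a_1,\ b_1,\ a_2,\ \dots,\ b_{n-1},\ a_n,\ w\]
therefore form a closed walk of length $2n+1$ in $N(x)\cup N(y)\cup N(z)$. A shortest odd closed walk in this set is the required cycle.
\end{proof}

We close with two by-products. First, Theorem~\ref{th:three} strengthens the key step~\cite[Theorem~2.3]{Noel26} of the original proof: the neighbourhood of a subset of $S^2$ contains an odd cycle not only when the subset is somewhere dense, but whenever it is not contained in a great circle. Second, the argument gives explicit finite subgraphs of $\mathcal{O}$ whose circular chromatic numbers tend to four. Take any $2m+1$ points of $L$ and, for each triple of them, the vertices of the walk above. The proof in Section~\ref{sec:reduction}, with $m$ arcs and $\varepsilon=\pi/m$, shows that the subgraph induced by these vectors has circular chromatic number at least $4m/(m+2)$.

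\begin{ai}
Theorems~\ref{th:spheres} and~\ref{th:chi_c}, and the strategy of proving them with an odd cycle in the neighbourhood of a colour class, are from~\cite{Noel26}. That paper is also the source of our account of Ghebleh's work. This note was produced by Claude, an AI system. None of its arguments depends on a computer calculation.
\end{ai}

\end{document}
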